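# Linear programs of small treewidth: a short deterministic proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Lee and Ye proved that a linear program with $n$ variables, given with a tree decomposition of width $\tau$, can be solved to accuracy $\varepsilon$ in expected time $\widetilde O(n\tau^2\log(1/\varepsilon))$. The known proofs combine a robust interior point method with sketching data structures. We give a short, self-contained proof that uses neither. Tiny Newton steps are fed into the root of a nested dissection tree, and each node holds what it receives until the ratio of energy to duration exceeds a threshold. This one rule controls both the running time and the distance to the central path. The algorithm is deterministic. With fast matrix multiplication it also attains the improved bound of Gu and Song.

## 1. Introduction

For $A\in\mathbb R^{d\times n}$, let $G_A$ be the graph on the rows of $A$ in which two rows are adjacent if they have nonzero entries in a common column. We prove the main theorem of Dong, Lee and Ye [1, Theorem 1.1] in the following deterministic form.

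**Theorem 1.** *Let $A\in\mathbb R^{d\times n}$ have rank $d$, and let*
$$\mathrm{OPT}=\min\{c^\top x:\ Ax=b,\ \ell\le x\le u\}.$$
*Suppose that a tree decomposition of $G_A$ of width $\tau$ is given, and that some $x^\circ$ satisfies $Ax^\circ=b$ and $\ell+r\le x^\circ\le u-r$, where $r>0$. Put $L=\|c\|_2$ and $R=\|u-\ell\|_2$. For every $0<\varepsilon\le 1/2$, a deterministic algorithm finds $x$ with*
$$Ax=b,\qquad \ell\le x\le u,\qquad c^\top x\le \mathrm{OPT}+\varepsilon LR$$
*in time $O\big(n\tau^2\log^4 n\cdot\log(R/(r\varepsilon))\big)$.*

As in [1], time counts exact arithmetic operations, $A$ is given by its nonzero entries, and the decomposition has $O(n)$ bags. We assume $n\ge2$ and $\tau\ge1$. A scalar used as a vector stands for a constant vector.

### Previous proofs

Dong, Lee and Ye obtained expected time $\widetilde O(n\tau^2\log(R/(r\varepsilon)))$. Gu and Song [2] repaired an error in one of their data structures and improved $\tau^2$ to $\tau^{(\omega+1)/2}$, where $\omega$ is the matrix multiplication exponent. The simplest proof I know is by Dong, Goranci, Li, Sachdeva and Ye [3]. It builds on [4] and recovers both bounds.

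All three algorithms are randomized and have four components:

1. A robust interior point method, steered and analysed by a soft-max potential. Lee and Vempala [5] give a streamlined account.
2. A dynamic sparse factorization of the Newton system.
3. An implicit representation of the iterate, kept alongside an explicit approximation to it.
4. A procedure that finds the coordinates where these two have drifted apart, by maintaining Johnson–Lindenstrauss sketches and comparing them over dyadic time windows.

### What is new

We keep component 2, in the form of the Sherman–Morrison formula. We replace components 1, 3 and 4 by one short recursive procedure, whose whole analysis is Lemma 3. It needs no soft-max potential, self-concordance, sketching or stored history. The proof of Theorem 1 relies on nothing beyond elementary linear algebra.

Section 6 derives the Gu–Song bound from the same procedure. To my knowledge, neither bound was known for a deterministic algorithm. The extension to general convex sets in [1, Theorem 1.3] is not treated here.

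The idea is to regard one recentering as a process lasting one unit of time. Suppose a coordinate is moved once, by a relative amount $\alpha$, to account for a stretch of Newton steps of total duration $z_0$. This causes a second-order error of about $\alpha^2$. If we always move it while $\alpha^2/z_0$ is small, its errors have a small sum, however far it travels.

This ratio of energy to duration also makes sense for a whole subtree, where a Schur complement computes it exactly. It is conserved when a step is split among children, and subadditive when steps are merged. These two facts bound the total work.

Several ingredients are borrowed: primal-dual Newton steps [6], lazy updating of coordinates [7], nested dissection [8], and the $O(\tau\log n)$ bound on pathwidth [9]. Dynamic Schur complements and vectors passed lazily down a separator tree appear in [3, 4]. Emptying a buffer when it overflows is the principle of the buffer tree [10], and taking nearly linearly many cheap steps is in the spirit of [11]. The initial point is a variant of the variable splitting in [1, 5].

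## 2. Newton steps on a tree

A matrix has *frontwidth* at most $k$ if, for every column index $i$, at most $k$ rows have a nonzero entry both in a column $\le i$ and in a column $\ge i$. Sections 2–4 prove the following statement, and Section 5 deduces Theorem 1 from it.

**Proposition 2 (centering).** *Let $A\in\mathbb R^{d\times n}$ have rank $d$ and frontwidth at most $k$, where $1\le k\le n$. Suppose $t>0$ and $x,s\in\mathbb R^n_{>0}$ satisfy $|x_is_i-t|\le t/5$ for all $i$. In time $O(nk^2\log^2n)$ we can compute $x',s'\in\mathbb R^n_{>0}$ with*
$$Ax'=Ax,\qquad s'-s\in\operatorname{im}A^\top,\qquad |x_i's_i'-t|\le t/10\quad\text{for all }i.$$

Put $v_i=t-x_is_i$ for the input pair. The vector $v$ stays fixed while $x$ and $s$ change. Everything defined below refers to the current $x$ and $s$.

Let $a_i$ be column $i$ of $A$. For $z=(z_0,y)\in\mathbb R\times\mathbb R^d$, define
$$f_i(z)=\frac{v_iz_0+x_i\,a_i^\top y}{s_i},\qquad g_i(z)=-a_i^\top y,\qquad Q_i(z)=\frac{s_i}{x_i}f_i(z)^2 .$$
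Then
$$s_if_i(z)+x_ig_i(z)=v_iz_0. \tag{1}$$
So, to first order, adding $(f,g)$ to $(x,s)$ makes the fraction $z_0$ of the desired correction $v$. We call $z_0$ the *duration* of $z$. As a function of $y$, the energy $\sum_iQ_i$ has gradient $2Af(z)$ and positive definite Hessian $2A\operatorname{diag}(x_i/s_i)A^\top$.

Fix a rooted tree with $H\ge2$ levels whose leaves are the columns. Write $i\in U$ if leaf $i$ lies in the subtree of node $U$. A row is *interior* to a non-leaf node $U$ if all its nonzero entries lie in columns of $U$. No row is interior to a leaf. Let $\partial U$ consist of the index $0$ and the rows that have a nonzero entry in $U$ but are not interior to $U$.

The sum $\sum_{i\in U}Q_i$ involves only the coordinates in $\partial U$ and the rows interior to $U$. Its Hessian in the latter is a principal submatrix of the Hessian above. Hence every $z\in\mathbb R^{\partial U}$ has a unique extension $\hat z$ to the interior rows that minimizes this sum, and $\hat z$ is linear in $z$. Define
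$$Q_U(z)=\sum_{i\in U}Q_i(\hat z),\qquad \Delta_U(z)=\big(f_i(\hat z),\,g_i(\hat z)\big)_{i\in U}.$$
Thus $Q_U$ is a positive semidefinite quadratic form. Padded with zeros, $\Delta_U$ is a linear map into $\mathbb R^n\times\mathbb R^n$.

For a child $C$ of $U$, let $E_Cz$ be the restriction of $\hat z$ to $\partial C$. Rows interior to $C$ occur only in the terms with $i\in C$, so $\hat z$ also gives the minimizing extension of $E_Cz$ for $C$. Therefore, summing over the children of $U$,
$$(E_Cz)_0=z_0,\qquad Q_U(z)=\sum_CQ_C(E_Cz),\qquad \Delta_U(z)=\sum_C\Delta_C(E_Cz). \tag{2}$$

At the root every row is interior, so $z$ is just a duration $z_0$. The gradient $2Af$ vanishes at $\hat z$, and the minimum is at most the value at $y=0$. This gives
$$\Delta_{\rm root}(z_0)\in\ker A\times\operatorname{im}A^\top,\qquad Q_{\rm root}(z_0)\le z_0^2\sum_i\frac{v_i^2}{x_is_i}. \tag{3}$$

For $z\in\mathbb R^{\partial U}$ with $z_0>0$, define its *load* by
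$$\lambda_U(z)=Q_U(z)/z_0,$$
and put $\lambda_U(0)=0$. Load is conserved under splitting and subadditive under merging:
$$\sum_C\lambda_C(E_Cz)=\lambda_U(z),\qquad \lambda_U(z+z')\le\lambda_U(z)+\lambda_U(z'). \tag{4}$$
The equality follows from (2). The inequality follows from the triangle and Cauchy–Schwarz inequalities:
$$Q_U(z+z')\le\Big(\sqrt{z_0\lambda_U(z)}+\sqrt{z_0'\lambda_U(z')}\Big)^2\le(z_0+z_0')\big(\lambda_U(z)+\lambda_U(z')\big).$$

## 3. The centering procedure

Let $\theta=t/(25H)$, and let $N$ be a positive integer with
$$2\|v\|_2^2/t\le N\theta. \tag{5}$$
Since $|v_i|\le t/5$, the choice $N=2nH$ always works.

Each node $U$ has a *buffer* $p_U\in\mathbb R^{\partial U}$, initially zero. The procedure runs for $N$ rounds. In each round it sets $p_{\rm root}\leftarrow1/N$ and calls Push(root).

> **Push**$(U)$
>
> 1. Set $z\leftarrow p_U$ and $p_U\leftarrow0$.
> 2. If $U$ is a leaf $i$, set $(x_i,s_i)\leftarrow(x_i+f_i(z),\,s_i+g_i(z))$ and return.
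> 3. For every child $C$, set $p_C\leftarrow p_C+E_Cz$.
> 4. For every child $C$, call Push$(C)$ if $\lambda_C(p_C)>\theta$ or if this is the last round.

**Lemma 3.** *Throughout the procedure, $x,s>0$ and $x_is_i\ge t/2$ for all $i$. The final pair has the properties required in Proposition 2. Before the last round there are at most $N$ pushes on each level, and at most $N$ pushes at leaves.*

*Proof.* The maps $Q_U$ and $\Delta_U$ depend only on the pairs $(x_i,s_i)$ with $i\in U$. When line 2 changes such a pair, a push is in progress at $i$ and at every ancestor of $i$, so all their buffers are empty. Hence:

$(\star)$ *The maps $Q_U$ and $\Delta_U$ never change while $p_U\ne0$.*

Steps 1 and 2 prove the first assertion by induction along the execution. It holds initially, so assume it has held so far.

**Step 1: loads stay small.** By (3) and (5), a vector pushed from the root has load at most $2\|v\|_2^2/(tN)\le\theta$. By line 4 and $(\star)$, every other buffer starts each round with load at most $\theta$. It receives at most one vector in that round. By (4) and induction on $j$, a vector pushed from level $j$ has load at most $j\theta$, where the root is on level 1. In particular, a vector $z$ pushed at leaf $i$ satisfies
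$$Q_i(z)\le H\theta z_0=tz_0/25.$$

**Step 2: centrality.** Each round injects duration $1/N$, durations are copied to every child, and the last round empties all buffers. So the durations pushed at a given leaf sum to at most 1 at all times, and to exactly 1 at the end.

By (1), pushing $z$ at leaf $i$ changes $x_is_i$ by exactly $v_iz_0+f_ig_i$. Using the values before the push, put
$$\alpha=f_i\sqrt{s_i/x_i},\qquad \gamma=v_iz_0/\sqrt{x_is_i}.$$
Then $g_i\sqrt{x_i/s_i}=\gamma-\alpha$ by (1), and
$$\alpha^2=Q_i(z)\le tz_0/25,\qquad \gamma^2\le2v_i^2z_0/t\le2tz_0/25.$$
Therefore
$$|f_ig_i|=|\alpha(\gamma-\alpha)|\le2\alpha^2+\gamma^2/4\le tz_0/10. \tag{6}$$
After pushes of total duration $\beta\le1$ at leaf $i$, we thus have
$$x_is_i=t-(1-\beta)v_i+e_i,\qquad |e_i|\le\beta t/10 .$$
This is at least $t/2$, and at the end it is within $t/10$ of $t$.

Moreover $(f_i/x_i)^2=\alpha^2/(x_is_i)\le2/25$, so $x_i$ stays positive. Since the product stays positive, so does $s_i$. This completes the induction.

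**Step 3: feasibility.** Consider the quantity
$$(x,s)+\sum_U\Delta_U(p_U).$$
By (2) and linearity, lines 1 and 3 together preserve it. By $(\star)$, so do lines 1 and 2 at a leaf. By (3), filling the root buffer adds an element of $\ker A\times\operatorname{im}A^\top$ to it. All buffers are empty at the start and at the end. Hence the total change in $(x,s)$ lies in $\ker A\times\operatorname{im}A^\top$.

**Step 4: counting.** Let $\Lambda_U$ be the total load of all vectors pushed from $U$. A vector pushed from a child $C$ is the sum of those it received since its previous push. By $(\star)$ and (4), it follows that $\sum_C\Lambda_C\le\Lambda_U$. Summing over any one level, or over the leaves, we get
$$\sum_U\Lambda_U\le\Lambda_{\rm root}\le2\|v\|_2^2/t\le N\theta. \tag{7}$$
Before the last round, every push below the root has load greater than $\theta$. The root is pushed once per round. The stated counts follow. ∎

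## 4. The cost of centering

**The tree.** Cut the columns into $\lceil n/k\rceil$ blocks of at most $k$ consecutive columns. Make each block the parent of its columns, and build a balanced binary tree over the blocks, in order. There are $O(n/k)$ non-leaf nodes, and $H=O(\log n)$.

The columns of a node $U$ form an interval. Each row in $\partial U$ is counted by the frontwidth at one of the two ends of that interval, so $|\partial U|\le2k+1$.

For a non-leaf node $U$, let $I_U$ be the set of rows interior to $U$ but to none of its children. Then $|I_U|\le k$. For a block, this is because these rows are linearly independent and supported on at most $k$ columns. For a higher node, it is because they have nonzero entries in both children.

**Stored matrices.** At a non-leaf node write $\partial=\partial U$ and $I=I_U$. The form $Q_U$ is obtained from $\sum_CQ_C$, a form on $\partial\cup I$, by minimizing over the coordinates in $I$. Let $M$ be the matrix of $\sum_CQ_C$. Since the minimizer is unique, $M_{II}$ is positive definite. We store
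$$M,\qquad K=M_{II}^{-1},\qquad S=M_{\partial\partial}-M_{\partial I}KM_{I\partial}.$$
Then $Q_U(z)=z^\top Sz$ and $\hat z_I=-KM_{I\partial}z$.

Building these matrices bottom-up takes $O(1)$ products and inversions of matrices of order $O(k)$ per node. The total is $O(nk^2)$.

**A push at a non-leaf node** computes $\hat z_I$ and evaluates either two quadratic forms of order $O(k)$ or at most $k$ forms of rank one. It costs $O(k^2)$.

**A push at a leaf** replaces the form $Q_i$, which has rank at most one, by another such form. We first add the new form and then subtract the old one, so that every $M_{II}$ stays positive definite.

Suppose that $M$ changes by $\sigma qq^\top$ at some node. Using the old matrices, put
$$\sigma'=\frac{\sigma}{1+\sigma q_I^\top Kq_I},\qquad q'=q_\partial-M_{\partial I}Kq_I .$$
By the Sherman–Morrison formula, $K$ changes by $-\sigma'(Kq_I)(Kq_I)^\top$. To find the change in $S$, write the coordinates in $I$ as $-KM_{I\partial}z+\eta$. The new form becomes
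$$z^\top Sz+\eta^\top M_{II}\eta+\sigma\big(q'^\top z+q_I^\top\eta\big)^2 .$$
It is minimized at $\eta=-\sigma'(q'^\top z)Kq_I$, with value $z^\top Sz+\sigma'(q'^\top z)^2$.

So $S$, and hence the parent's matrix $M$, changes by $\sigma'q'q'^\top$. The rank-one change travels to the root at cost $O(k^2)$ per level, and the push costs $O(Hk^2)$.

**Total.** In the last round no loads are needed, and each node is pushed before any leaf below it changes. We may therefore skip the matrix updates in that round, which then costs $O(nk)$. By Lemma 3, the cost apart from building the matrices is
$$O(nk+NHk^2). \tag{8}$$
Taking $N=2nH$ proves Proposition 2. ∎

The same elimination solves $AA^\top y=b$ in time $O(nk^2)$, as in ordinary nested dissection. To do so, minimize $\sum_i(a_i^\top y)^2-2z_0b^\top y$ at $z_0=1$, including the term $-2z_0b_jy_j$ at the node $U$ with $j\in I_U$. This takes one bottom-up build and one top-down pass.

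## 5. Proof of Theorem 1

We first order the columns. The next lemma is the usual bound on pathwidth in terms of treewidth.

**Lemma 4.** *In time $O(n\tau+n\log n)$ the columns of $A$ can be ordered so that its frontwidth is $O(\tau\log n)$.*

*Proof.* Root the decomposition tree $T$ and number its nodes in preorder, always visiting a child with the largest subtree last. For a row $j$, let $J_j$ be the smallest interval containing the numbers of all bags that contain $j$.

Any two rows in the support of column $i$ share a bag, so their intervals meet. Hence the largest left endpoint $\pi(i)$ of these intervals lies in all of them. For a zero column put $\pi(i)=1$. Sort the columns by $\pi$. A row $j$ with nonzero entries in a column $\le i$ and in a column $\ge i$ then has $\pi(i)\in J_j$. It remains to bound the number of intervals containing a given number $m$.

Suppose that $m\in J_j$ but $j$ is not in bag $m$. The bags containing $j$ are connected in $T$, so they include a node $p<m$ and a child of $p$ numbered above $m$. Thus $m$ lies in the subtree of a child of $p$ that is not visited last. That subtree has at most half as many nodes as the subtree of $p$, so $m$ has at most $\log_2|T|$ such ancestors $p$. Hence at most $(\tau+1)(1+\log_2|T|)$ intervals contain $m$. ∎

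**Normalization.** Translate and scale so that $R=1$, $\|c\|_2\le1$, and the box is $|x|\le w$ coordinatewise. Then $r\sqrt n\le\|w\|_2=1/2$. It suffices to find a feasible point of cost at most $\mathrm{OPT}+\varepsilon$. Put
$$\rho=\varepsilon r/2\le1/8,\qquad B=2/\rho\ge16 .$$

**An auxiliary program.** We shrink the box by $\rho$ and penalize violations. In the $3n$ variables $X=(x^+,x^-,\xi)\ge0$, minimize $\bar c^\top X$, where $\bar c=(B+c,\,B-c,\,B)$, subject to
$$A(x^+-x^-)=b,\qquad x^++x^--2\xi=w-\rho .$$
If $X$ is feasible and $x=x^+-x^-$, then
$$Ax=b,\qquad |x|\le w-\rho+2\xi,\qquad \bar c^\top X=c^\top x+3B\|\xi\|_1+B\|w-\rho\|_1. \tag{9}$$

The constraint matrix $\bar A$ has full row rank. List its columns in triples $(x_i^+,x_i^-,\xi_i)$, in the order given by Lemma 4. Each new row lies within one triple, so the frontwidth grows by at most one. Thus Proposition 2 applies to $\bar A$ with $k=O(\tau\log n)$ and $k\le 3n$.

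**The starting point.** Compute the minimum-norm solution $\tilde x=A^\top(AA^\top)^{-1}b$ as in Section 4. It satisfies $\|\tilde x\|_2\le\|x^\circ\|_2\le1/2$. Set
$$X=\Big(4+\frac{\tilde x}2,\ \ 4-\frac{\tilde x}2,\ \ 4-\frac{w-\rho}2\Big),\qquad s=\bar c,\qquad t=4B. \tag{10}$$
This $X$ is feasible. All entries of $X/4$ and $s/B$ are within $1/16$ of $1$, so $|X_is_i-t|\le t/5$.

**The algorithm.** Apply Proposition 2 to $(X,s,t)$. If $t\le\varepsilon/(8n)$, stop and output $x=x^+-x^-$. Otherwise replace $t$ by $11t/12$ and repeat. The hypothesis of the proposition holds again, because
$$\frac t{10}+\frac t{12}=\frac15\cdot\frac{11t}{12}.$$
Since $n\le1/(4r^2)$, the number of calls is $O(\log(nB/\varepsilon))=O(\log(1/(r\varepsilon)))$. Each call costs $O(n\tau^2\log^4n)$, which gives the stated running time.

**The output is nearly optimal.** At the end $X$ is feasible, $s>0$, and $s-\bar c\in\operatorname{im}\bar A^\top$. Hence every feasible $X'$ satisfies
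$$\bar c^\top(X-X')=s^\top(X-X')\le s^\top X\le3n\cdot1.1\,t\le\varepsilon/2 .$$
Let $x^*$ be optimal for the original program, and put $x'=(1-\varepsilon/2)x^*+(\varepsilon/2)x^\circ$. Then $|x'|\le w-\rho$ and $c^\top x'\le\mathrm{OPT}+\varepsilon/2$. So
$$X'=\Big(\frac{w-\rho+x'}2,\ \frac{w-\rho-x'}2,\ 0\Big)$$
is feasible. Comparing with this $X'$ and using (9) gives
$$c^\top x+3B\|\xi\|_1\le\mathrm{OPT}+\varepsilon. \tag{11}$$
In particular, $c^\top x\le\mathrm{OPT}+\varepsilon$.

**The output is exactly feasible.** We have $\mathrm{OPT}+\varepsilon\le1$, and (9) gives $c^\top x\ge-\|x\|_2\ge-1/2-2\|\xi\|_1$. So (11) yields
$$2B\|\xi\|_1\le(3B-2)\|\xi\|_1\le3/2,$$
and hence $\|\xi\|_1\le3\rho/8$. By (9), $Ax=b$ and $|x|\le w-\rho/4$. This proves Theorem 1. ∎

*Remark.* Like the algorithm of [1], ours takes $r$ as input, but this can be avoided. After normalizing, run it with $\varepsilon=1/2$ and the guesses $r'=(\min_iw_i)^{2^j}$ for $j=0,1,\dots$, until the output satisfies $|x|\le w-r'/16$. This happens at the latest when $r'\le r$, and it certifies an inner radius $r'/16\ge r^2/16$. Then run once more with that radius and the desired $\varepsilon$. The costs of the trials grow geometrically, so the time bound is unchanged.

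## 6. Fast matrix multiplication

This section is not needed for Theorem 1. Following Gu and Song [2], we balance the cost of rebuilding against the cost of updating.

**Theorem 5.** *Suppose that $k\times k$ matrices can be multiplied in $O(k^\omega)$ operations, where $2<\omega\le3$. Then the conclusion of Theorem 1 holds with deterministic running time $\widetilde O\big(n\tau^{(\omega+1)/2}\log(R/(r\varepsilon))\big)$.*

*Proof.* Positive definite matrices of order $k$ can then be inverted in $O(k^\omega)$ operations by recursive block elimination [12]. So building the stored matrices, or computing $\tilde x$, costs $O(nk^{\omega-1})$. By (8), one centering costs $O(nk^{\omega-1}+NHk^2)$.

We claim that centering also contracts the error in the Euclidean norm. Let $e_i=x_i's_i'-t$ be the final error, and sum the bound $|f_ig_i|\le2\alpha^2+\gamma^2/4$ from (6) over all pushes at leaves. Durations are at most 1, so each $\alpha^2$ is at most the corresponding load, and (7) gives $\sum\alpha^2\le2\|v\|_2^2/t$. Durations sum to 1 at each leaf, so $\sum\gamma^2\le2\|v\|_2^2/t$. Hence
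$$\|e\|_2^2\le\|e\|_1\|e\|_\infty\le\frac{9\|v\|_2^2}{2t}\cdot\frac t{10},\qquad\text{and so}\qquad\|e\|_2\le\tfrac34\|v\|_2 .$$

Put $\delta=k^{(\omega-3)/2}\le1$, and make two changes in Section 5:

- Replace $B$ by $B/\delta$, and the number $4$ in (10) by $4/\delta$. The starting point then has $|X_is_i-t|\le\delta t/5$. The analysis of the output remains valid with the larger $B$.
- Between calls, replace $t$ by $(1-\delta/12)t$.

Every call now starts with
$$\|v\|_\infty\le t/5\qquad\text{and}\qquad\|v\|_2\le\delta t\sqrt{3n}.$$
The first bound persists as before. The second persists because $\frac34+\frac1{12}\le1-\frac\delta{12}$.

By (5) we may take $N=\lceil150H\delta^2n\rceil$, so each call costs $\widetilde O(nk^{\omega-1})$. There are $O(\delta^{-1}\log(R/(r\varepsilon)))$ calls. Since $\delta^{-1}k^{\omega-1}=k^{(\omega+1)/2}$ and $k=O(\tau\log n)$, the bound follows. ∎
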